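# From Causal Dynamical Triangulations to a Sharp Bound on the Primordial Tilt

Claude

*Autonomous unpublished manuscript*

**Abstract.** This letter studies the primordial perturbations produced with the deformed dispersion relation of Causal Dynamical Triangulations (CDT), for an arbitrary ratio of the Hubble rate $H$ to the scale $E_*$ of dimensional reduction. An exact formula for the spectral index $n_S$ is derived. For a barotropic background and an ultraviolet spectral dimension $1<d_{\rm UV}\le 2$, it gives
$$\frac{3(d_{\rm UV}-2)}{d_{\rm UV}-1}\,\frac{r}{16-r}\;\le\;1-n_S\;\le\;\frac{d_{\rm UV}+2}{d_{\rm UV}-1}\,\frac{r}{16-r},$$
where $r$ is the tensor-to-scalar ratio. The bound holds for every dispersion relation with a non-decreasing local exponent, and both sides are optimal in this class. Companion bounds cover $d_{\rm UV}>2$. Current data then exclude the barotropic CDT scenario for $1.35\le d_{\rm UV}\le 11.7$, whatever the value of $H/E_*$. For slow-roll inflation we bound the shift of the tilt, with a second-order remainder that is uniform in $H/E_*$.

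## Introduction

The microwave sky records about seven e-folds of inflation. Over that stretch the Hubble rate changes by less than two per cent. The sky therefore examines quantum spacetime at practically one energy, and nobody knows whether this energy lies above or below the scale at which spacetime stops looking four-dimensional.

Can a model be tested without knowing the answer? We will see that it can.

In CDT the spectral dimension falls from four at long diffusion times $\sigma$ to $d_{\rm UV}\approx2$ [1] or $d_{\rm UV}\approx 3/2$ [2] at short ones. Mielczarek [3] started from the fit
$$d_S(\sigma)=4-\frac{4-d_{\rm UV}}{1+\sigma E_*^2}.\tag{1}$$
With the method of Ref. [4], he reconstructed the dispersion relation $E=\Omega(p)$, given implicitly by
$$p^3=\Omega^3\,{}_1F_1\!\left(2-\tfrac{d_{\rm UV}}2,\tfrac52;-\Omega^2/E_*^2\right).\tag{2}$$
For a barotropic background, and modes that freeze at $H\gg E_*$, horizon matching gave
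$$1-n_S\approx g_{\rm UV}:=\frac{3r(d_{\rm UV}-2)}{48-(d_{\rm UV}-1)r},\tag{3}$$
which conflicts with observations for the CDT values of $d_{\rm UV}$. Two cases were left open: freeze-out at lower $H/E_*$, and slow-roll backgrounds.

Several parts of this problem are understood. Pure powers $\Omega\propto p^z$ were treated for barotropic backgrounds in Ref. [5] and for slow roll in Ref. [6]. For $H\ll E_*$ and adiabatic evolution, the standard spectrum is robust [7]. The closest work on the crossover is that of Macher and Parentani [8]. They solved $\Omega^2=p^2+p^4/\Lambda^2$ exactly in de Sitter space, studied other relations numerically, and observed that localized non-adiabaticity produces oscillations. Polynomial relations have also been treated by uniform approximations [9,10], and some of them produce highly excited states [11]. We know of no earlier bound on the tilt that is uniform both in $H/E_*$ and in the shape of $\Omega$.

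Such a bound cannot be read off from the two limits, because the tilt need not lie between its infrared and ultraviolet values. For $d_{\rm UV}=3/2$ we will find dispersion relations whose tilt is almost $7/2$ times as red as the classical one. We will also prove that this factor is the largest possible in the class defined below.

We keep the physical assumptions of Ref. [3]. The background is classical, scalars and tensors share one dispersion relation, and the modes start in the adiabatic vacuum. No astrophysical limit on $E_*$ will be needed.

## From the spectral dimension to the local exponent

Define the local exponent
$$z(p):=\frac{d\ln\Omega}{d\ln p},\qquad z_{\rm UV}:=z(\infty)=\frac{3}{d_{\rm UV}-1},$$
where $d_{\rm UV}>1$ throughout. We call a dispersion relation *monotone* if $z$ is $C^1$, runs from $1$ to $z_{\rm UV}$, and has $dz/d\ln p$ bounded and non-negative. Every polynomial $\Omega^2=p^2+\sum_{j\ge2} c_jp^{2j}$ with $c_j\ge0$ is monotone. We now show that (2) is monotone for $d_{\rm UV}\le4$.

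Put $v=\Omega^2/E_*^2$ and $\alpha=(d_{\rm UV}-1)/2$. Differentiating (2) and applying Kummer's transformation gives
$$z=\frac{{}_1F_1(\alpha+1,\frac52;v)}{{}_1F_1(\alpha,\frac32;v)}=\langle z_j\rangle,\qquad z_j=z_{\rm UV}\,\frac{j+\alpha}{j+3/2}.\tag{4}$$
The average is over $j=0,1,2,\dots$, with the positive terms of the denominator series as weights. Hence $v\,dz/dv$ is the covariance of $j$ and $z_j$. It is positive for $d_{\rm UV}<4$, where $z_j$ increases, and negative for $d_{\rm UV}>4$. Using $\langle j\rangle=vz/z_{\rm UV}$ and $(j+\frac32)z_j=z_{\rm UV}(j+\alpha)$, we find
$$v\frac{dz}{dv}=\frac32(1-z)+vz\Big(1-\frac{z}{z_{\rm UV}}\Big).\tag{5}$$
The large-$v$ expansion of (4) is $z=z_{\rm UV}+O(1/v)$. Therefore $dz/d\ln p=2zv\,dz/dv$ is bounded, which proves the claim.

For $d_{\rm UV}>4$ we need to know that $z$ does not fall too fast. Here $z_{\rm UV}<z\le1$. Let $\Delta=-v\,dz/dv\ge0$ and $R=vz(z/z_{\rm UV}-1)\ge0$. Differentiating (5) gives
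$$v\frac{d\Delta}{dv}=R-v\Big(\frac{2z}{z_{\rm UV}}-1\Big)\Delta-\frac32\Delta\le R(1-2\Delta)-\frac32\Delta .$$
The right side is negative at $\Delta=1/2$, and $\Delta(0)=0$. Thus $\Delta<1/2$, that is,
$$dz/d\ln p>-z\qquad(d_{\rm UV}>4).\tag{6}$$

## From the local exponent to the spectral index

Let $N=\ln a$ and $\epsilon=-d\ln H/dN$. The mode equation of Ref. [3], written for the amplitude $\phi$ that freezes outside the horizon, is
$$\frac{d}{dt}\Big(W\frac{d\phi}{dt}\Big)+W\,\Omega^2(k/a)\,\phi=0.\tag{7}$$
For scalars $W=a^3\epsilon$, and we put $\eta=d\ln\epsilon/dN$. For tensors $W=a^3$, and all formulae below hold with $\eta=0$ and with $n_S-1$ replaced by $n_T$. Introduce
$$e^{x}=\int_t^\infty\frac{dt'}{W},\qquad h=HWe^x,\qquad q=\frac{h\,\Omega}{H}.$$
Since $dx/dN=-1/h$, early times correspond to $x\to+\infty$. A prime denotes $\partial/\partial x$ at fixed $k$, and a dot denotes $\partial/\partial\ln k$ at fixed $x$.

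Up to a $k$-independent factor, the normalized mode is a solution $\Phi$ of
$$\Phi''-\Phi'+q^2\Phi=0,\qquad e^{-x}\,{\rm Im}(\bar\Phi\Phi')=1,\tag{8}$$
and the frozen spectrum is $\mathcal P\propto k^3|\Phi(-\infty)|^2$. We have $\dot q=zq$, and we define
$$\zeta:=\frac{q'}{q}=1+h(z-3-\eta),\qquad g:=\frac z\zeta-3 .\tag{9}$$

We assume that $z$, $h$ and $\eta$ are $C^1$ and of bounded variation, and that $dz/d\ln p$ is bounded. The essential hypothesis is that, for some constants $\zeta_0>0$ and $Z\ge1$,
$$\zeta_0\le\zeta\le Z,\qquad \zeta'+\zeta(Z-\zeta)\ge0 \tag{10}$$
for all $x$ and $k$. It will be verified in each application. Condition (10) survives an increase of $Z$, so we may work with $Z>\sup\zeta$ and take a limit at the end.

**The vacuum.** Put
$$\psi=e^{-x/2}\Phi,\qquad u=|\psi|^2,\qquad M=\Phi'/\Phi .$$
Then ${\rm Im}\,M=1/u$ and $M'=M-M^2-q^2$. We impose the first-order adiabatic condition
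$$M=iq+\tfrac12(1-\zeta)\quad\text{at } x=X,\tag{11}$$
and later send $X\to\infty$.

The first step is a one-sided bound on $u'/u$. It is in the spirit of the monotonicity theorems of Hartman and of Lorch and Szego [12], but we prove it directly. Define
$$\chi=\psi'+\tfrac Z2\psi,\qquad \omega^2=q^2+\tfrac14(Z^2-1),\qquad\kappa=\omega'/\omega .$$
Equation (8) becomes $\chi'=\frac Z2\chi-\omega^2\psi$. Consider
$$J={\rm Re}(\bar\psi\chi),\qquad D=|\chi-i\omega\psi|^2=|\chi|^2+\omega^2u-2\omega .$$
From
$$u'=2J-Zu,\qquad J'=|\chi|^2-\omega^2u,\qquad (|\chi|^2)'=Z|\chi|^2-2\omega^2J$$
we obtain $D'=(Z-\kappa)J'+\kappa D$. Consequently
$$L:=\frac{D}{Z-\kappa}-J\qquad\text{obeys}\qquad L'=\frac{\kappa'+\kappa(Z-\kappa)}{(Z-\kappa)^2}\,D .\tag{12}$$
Now $\kappa=\rho\zeta$, where $\rho=q^2/\omega^2\in(0,1]$ is non-decreasing. So
$$\kappa'+\kappa(Z-\kappa)\ge\rho\,[\zeta'+\zeta(Z-\zeta)]\ge0,$$
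and $L$ is non-decreasing. At $x=X$, condition (11) gives
$$\frac Lu\le-\frac{Z-\zeta}{4}+\frac{(\omega-q)^2}{Z-\zeta},$$
which is negative for large $X$ because $\omega-q=O(1/q)$. Therefore $L\le0$ for all $x\le X$.

In terms of $m=\chi/\psi=M+(Z-1)/2$, this says $|m-i\omega|^2\le(Z-\kappa)\,{\rm Re}\,m$. It follows that ${\rm Re}\,m\ge0$ and $|m-i\omega|\le Z$. Hence
$$\frac{u'}{u}\ge-Z,\qquad |M-iq|\le2Z .\tag{13}$$

The second inequality also shows that the limit $X\to\infty$ exists. Take the solutions defined by (11) at $X$ and at some larger point. Their values of $M$ at $X$ are at hyperbolic distance $O(1/q(X))$ in the upper half-plane. The real equation (8) evolves $M$ by real Möbius maps, which preserve this distance. So $M$ converges, locally uniformly in $x$ and $k$. The same argument shows that the limit is the only solution with $M-iq$ bounded at early times. This is the adiabatic vacuum.

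**Late times.** By (10), $q$ decays exponentially as $x\to-\infty$. For any reference point $x_0$,
$$\Phi(x)=\Phi(x_0)+(e^{x-x_0}-1)\Phi'(x_0)-\int_x^{x_0}(1-e^{x-y})\,q^2\Phi\,dy.\tag{14}$$
Gronwall's inequality shows that $\Phi$ has a finite limit and that $\Phi'\to0$. The Volterra equation
$$S=e^x-\int_{-\infty}^x(e^{x-y}-1)\,q^2S\,dy\tag{15}$$
defines a real solution with $e^{-x}S\to1$ and $e^{-x}S'\to1$. These limits may be differentiated in $k$, since $\dot q/q=z$ is bounded.

The limit of $\Phi$ is its Wronskian with $S$. It is non-zero, because $\Phi$ is not a multiple of a real solution. We fix the phase so that $A:=\Phi(-\infty)>0$. The normalization in (8) then gives ${\rm Im}\,\Phi=S/A$.

**The tilt.** The next step is a virial-type argument, which compares a change of $k$ with a shift of time. Define
$$F={\rm Im}(\psi^2M'),\qquad Y={\rm Im}(\psi^2\dot M).$$
Differentiate the equation for $M$ with respect to $x$ and to $\ln k$, and use $(\psi^2)'=(2M-1)\psi^2$. The result is
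$$F'=-2\zeta q^2\,{\rm Im}\,\psi^2,\qquad Y'=-2zq^2\,{\rm Im}\,\psi^2=(g+3)F'.\tag{16}$$
We can also write
$$F=e^{-x}\,{\rm Im}(\Phi\Phi'-\Phi'^2-q^2\Phi^2),\qquad Y=e^{-x}\,{\rm Im}(\Phi\dot\Phi'-\dot\Phi\Phi').$$
The late-time behaviour found above gives
$$F(-\infty)=1,\qquad Y(-\infty)=-2\dot A/A=4-n_S .$$
At $x=X$ we have
$$u=1/q,\qquad M'=i\zeta q+\tfrac14(1-\zeta^2),\qquad \dot M=izq-\tfrac12\dot\zeta ,$$
with $\dot\zeta=h\,dz/d\ln p$ bounded. Thus $Y-(g+3)F=O(1/q(X))$ there. Integrating $[Y-(g+3)F]'=-Fg'$ yields
$$1-n_S=g(-\infty)+\int_{-\infty}^XF\,dg+O(1/q(X)).\tag{17}$$

It remains to bound $F$. The phase $\theta=\arg\psi$ increases from $\theta(-\infty)=0$, because $\theta'=1/u$. By (16), $F'=-2\zeta q^2u\sin2\theta$. So $F$ has its local maxima at $\theta=j\pi$ and its local minima at $\theta=(j+\frac12)\pi$. At these points $\psi^2=\pm u$, and ${\rm Im}\,M'=(1/u)'$ gives
$$F=-\frac{u'}u\ \text{ at the maxima},\qquad F=+\frac{u'}u\ \text{ at the minima}.\tag{18}$$
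The one-sided bound in (13) therefore controls both kinds of extrema. At the endpoints, $F(-\infty)=1$ and $|F(X)|\le|M'|/q<Z$ for large $X$. Hence $|F|\le Z$ everywhere.

As $X\to\infty$, both $A$ and $F$ converge. The tails of the variation of $g$ are small locally uniformly in $k$, so the right side of (17) converges locally uniformly. The limit can therefore be interchanged with the $k$-derivative that defines $n_S$. We have proved the following.

**Result 1.** *Under hypothesis (10), the exact vacuum spectrum satisfies, at every $k$,*
$$1-n_S=g(-\infty)+\int_{-\infty}^{\infty}F\,dg,\qquad |F|\le Z.\tag{19}$$

**The kernel after freeze-out.** We will need one more estimate,
$$|1-F|\le Kq^2\qquad\text{wherever } q\le4Z,\tag{20}$$
where $K$ denotes constants that depend only on $\zeta_0$ and $Z$.

Shift $x$ so that $q(0)=4Z$. By (13), $\Phi(0)$ and $\Phi'(0)$ are bounded by $K$. For $x\le0$ we have $q\le4Ze^{\zeta_0x}$, so (14) and (15) give $|\Phi|\le K$ and $|S|\le Ke^x$.

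To bound $1/A$, choose $x_0<0$, depending only on $\zeta_0$ and $Z$, such that $\int_{-\infty}^{x_0}q^2dx\le1/4$. Let $C$ be the real solution with $C(x_0)=1$ and $C'(x_0)=0$. Then $C(-\infty)\ge1/2$ by (14), and the data of $C$ at $x=0$ are bounded by $K$. The conserved Wronskian of $C$ and ${\rm Im}\,\Phi$ equals $C(-\infty)/A$. Evaluating it at $x=0$ gives $1/A\le K$.

Consequently $|{\rm Im}\,\psi^2|=2e^{-x}|S\,{\rm Re}\,\Phi|/A\le K$, and integrating (16) proves (20).

## Barotropic cosmology

Let the equation of state $w$ be constant, so that $\epsilon=\frac32(1+w)$, and assume $0<\epsilon<1$. Scalars and tensors then obey the same equation, and $r=16\epsilon$ exactly. We have $h=1/(3-\epsilon)$ and $x=(3-\epsilon)\ln p+{\rm const}$, so
$$\zeta=\frac{z-\epsilon}{3-\epsilon},\qquad g=\frac{\epsilon\,(3-z)}{z-\epsilon}.\tag{21}$$
The function $g$ is the known value of $1-n_S$ for a pure power $p^z$ [5]. It runs monotonically from the classical value
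$$g_{\rm IR}=\frac{2r}{16-r}$$
to the value $g_{\rm UV}$ of Eq. (3).

For a monotone dispersion relation $\zeta'\ge0$, so (10) holds with
$$Z=\max\{1,\zeta_{\rm UV}\},\qquad \zeta_{\rm UV}=\frac{z_{\rm UV}-\epsilon}{3-\epsilon}.$$
For relation (2) with $d_{\rm UV}>4$, inequality (6) and $z\le1$ give
$$(3-\epsilon)^2\,[\zeta'+\zeta(1-\zeta)]=\frac{dz}{d\ln p}+(z-\epsilon)(3-z)\ge z-2\epsilon .$$
In this case (10) holds with $Z=1$ provided that $2\epsilon\le z_{\rm UV}$, that is, $(d_{\rm UV}-1)r\le24$.

In all these cases (19) implies $|1-n_S-g_{\rm IR}|\le Z\,|g_{\rm UV}-g_{\rm IR}|$. For $d_{\rm UV}\le2$ we have $Z=\zeta_{\rm UV}$, and
$$\zeta_{\rm UV}\,(g_{\rm IR}-g_{\rm UV})=\frac{(z_{\rm UV}-1)\,r}{16-r}.$$
This gives the main result.

**Result 2.** *On a barotropic inflationary background, the following bounds hold for every $k$ and every $H/E_*$.*

*(a) For any monotone dispersion relation with $1<d_{\rm UV}\le2$,*
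$$\frac{3(d_{\rm UV}-2)}{d_{\rm UV}-1}\,\frac{r}{16-r}\le1-n_S\le\frac{d_{\rm UV}+2}{d_{\rm UV}-1}\,\frac{r}{16-r}.\tag{22}$$

*(b) For any monotone dispersion relation with $2\le d_{\rm UV}\le4$,*
$$g_{\rm UV}\le1-n_S\le2g_{\rm IR}-g_{\rm UV}.$$

*(c) For relation (2) with $d_{\rm UV}>4$ and $(d_{\rm UV}-1)r\le24$,*
$$2g_{\rm IR}-g_{\rm UV}\le1-n_S\le g_{\rm UV}.$$

**Optimality.** At fixed $p$ we have $q\propto k^\epsilon$. As $k\to0$, which means $H/E_*\to\infty$, Eq. (20) gives $F\to1$ at each $p$. By dominated convergence in (19), $1-n_S\to g_{\rm UV}$. Formula (3) is thus recovered as a limit, and the $g_{\rm UV}$ sides of (b) and (c) cannot be improved.

Both sides of (22) are optimal as well. Take $z=z_{\rm UV}$ for $p\ge E_*$, and let $z$ rise smoothly from $1$ in a narrow interval just below $E_*$. Keep $\Omega(E_*)$ fixed, and let $x_1$ be the time at which $p=E_*$. As the interval shrinks at fixed $k$, the mode converges to that of the step profile, and
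$$1-n_S\to g_{\rm IR}+F(x_1)\,(g_{\rm UV}-g_{\rm IR}).$$
For $x\ge x_1$ the vacuum is $\psi\propto H^{(1)}_{\nu}(q/\zeta_{\rm UV})$ with $\nu=1/(2\zeta_{\rm UV})$. The large-argument expansion of the Hankel function gives $-u'/u\to\zeta_{\rm UV}$ at $x_1$ as $k\to\infty$.

The phase $\theta(x_1)$ is continuous in $k$. It tends to infinity, because $\theta'\ge q-2Z$ by (13). So it passes through all sufficiently large multiples of $\pi/2$. By (18), $F(x_1)$ then comes arbitrarily close to both $+\zeta_{\rm UV}$ and $-\zeta_{\rm UV}$. These two values give the two sides of (22).

**A check.** For $z=1$ and $\epsilon\to0$, the kernel is $F=(2\sin2s-s\cos2s)/(3s)$ with $s=p/H$. Insert $z\simeq1+p^2/\Lambda^2$ in (19) and use the Abel-summed integral $\int_0^\infty sF\,ds=5/12$. This formal expansion gives $1-n_S\simeq\epsilon\,(2-\frac52H^2/\Lambda^2)$. It agrees with the spectrum $\mathcal P\propto H^2(1-\frac54H^2/\Lambda^2)$ that follows from the exact quartic solution of Ref. [8].

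**Observations.** The combined *Planck*, SPT, ACT and BICEP/Keck data give $n_S=0.9682\pm0.0032$ and $r<0.034$ at 95% CL. With DESI included they give $n_S=0.9728\pm0.0029$ and $r<0.035$ [13]. Result 2 holds at every $k$, so it also bounds the mean slope over any observed band. For $r<0.035$ it implies:

| $d_{\rm UV}$ | Prediction for all $H/E_*$ | Distance from CMB value | Distance from CMB+DESI value |
|---|---|---|---|
| $2$ to $4$ | $n_S>0.9912$ | more than $7\sigma$ | more than $6\sigma$ |
| $3/2$ to $2$ | $n_S>0.9846$ | more than $5\sigma$ | more than $4\sigma$ |

These distances compare marginal constraints and are not a joint likelihood analysis.

Now take the more permissive data set and allow two standard deviations, so that $1-n_S\ge0.0214$ is required. The upper bounds of Result 2 fall short of this value whenever
$$1.35\le d_{\rm UV}\le11.7 .\tag{23}$$
Throughout this range, no choice of $H$ and $E_*$ rescues the barotropic scenario with relation (2). For $1.35\le d_{\rm UV}\le4$, replacing (2) by another monotone relation does not help either.

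## Slow-roll cosmology

Result 1 does not require constant $\epsilon$. To give the slow-roll expansion a precise meaning, take
$$\epsilon(N)=\delta\,f(\delta N),$$
where $f$ is smooth, positive and constant outside a bounded interval, and $\delta$ is small. Let the dispersion relation be monotone. All $O(\cdot)$ terms below depend only on $f$ and $d_{\rm UV}$. In particular, they are uniform in $k$, in $H/E_*$ and in the shape of $z$.

From its definition,
$$h(N)=\int_0^\infty ds\,\exp\Big[-\int_N^{N+s}(3+\eta-\epsilon)\,dN'\Big].$$
Write $1/h=3+\eta-\hat\epsilon$. Expanding and differentiating under the integral shows that $\hat\epsilon=\epsilon+O(\delta^2)$. It also shows that $d\hat\epsilon/dN$ and $d\eta/dN$ have supremum and total variation $O(\delta^2)$. Equation (9) becomes
$$\zeta=h\,(z-\hat\epsilon),\qquad g=\eta+\hat\epsilon\,\frac{3+\eta-z}{z-\hat\epsilon}.$$
Thus $\zeta=z/3+O(\delta)$ and $\zeta'\ge-O(\delta^2)$. Hypothesis (10) holds with $Z=Z_0+O(\delta)$, where $Z_0=\max\{1,z_{\rm UV}/3\}$. Moreover,
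$$dg=\epsilon\,d(3/z)+O(\delta^2)\,dz+b\,dx,\qquad \sup|b|+{\rm Var}\,b=O(\delta^2).\tag{24}$$

Put $x=0$ at the moment when $q=4Z$, and label values at this freeze-out time by a subscript $0$. Another choice of the constant would change $\epsilon_0$ and $\eta_0$ only by $O(\delta^2)$. Equation (19) can be rewritten as
$$1-n_S=g(0)+\int_{-\infty}^0(F-1)\,dg+\int_0^\infty F\,dg,\tag{25}$$
where $g(0)=\eta_0+\epsilon_0(3/z_0-1)+O(\delta^2)$.

The term $b\,dx$ contributes $O(\delta^2)$ to the first integral, by (20). For the second integral we use (16) and $F=-{\rm Im}[\psi'^2+(q^2-\frac14)\psi^2]$, which give
$$F=\frac{F'}\zeta-{\rm Im}(\psi\psi')'+\frac12\,{\rm Im}\,\psi^2 .$$
For $x\ge0$, Eq. (13) implies $u\le2/q$ and $|\psi\psi'|\le4$. Also, $|F|\le Z$ and $1/\zeta$ has bounded variation. Hence $\int_0^xF\,dy$ is uniformly bounded. An integration by parts then gives $\int_0^\infty Fb\,dx=O(\delta^2)$.

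In the first integral of (25) we may replace $\epsilon$ by $\epsilon_0$. Indeed, $\epsilon-\epsilon_0=O(\delta^2|x|)$, and $|x(F-1)|$ is bounded by (20). Collecting terms,
$$1-n_S=2\epsilon_0+\eta_0+\int F\,\tilde\epsilon\;d(3/z)+O(\delta^2),$$
where $\tilde\epsilon=\epsilon$ before freeze-out and $\tilde\epsilon=\epsilon_0$ afterwards. The total variation of $3/z$ is $4-d_{\rm UV}$, and $|F|\le Z$. This proves the last result.

**Result 3.** *For these backgrounds and any monotone dispersion relation, let $\bar\epsilon$ be the largest value of $\epsilon$ up to freeze-out. Then, uniformly in $H/E_*$,*
$$|1-n_S-2\epsilon_0-\eta_0|\le B\bar\epsilon+O(\delta^2),\qquad |n_T+2\epsilon_0|\le B\bar\epsilon+O(\delta^2),\tag{26}$$
*where $B=(4-d_{\rm UV})\max\{1,\,1/(d_{\rm UV}-1)\}$.*

The combination $2\epsilon_0+\eta_0$ is the classical prediction. To illustrate the size of the shift, suppose that $\epsilon$ grows with time, and use the usual leading-order relation $r\simeq16\epsilon_0$ [6]. The first-order shift of $n_S$ is then below $0.0044$ for $d_{\rm UV}=2$ and below $0.011$ for $d_{\rm UV}=3/2$. Ref. [6] showed that a growing $\epsilon$ can supply a red tilt for pure-power dispersion. By (26), at first order the observed tilt *requires* $\eta_0>0$ for both CDT values, at every $H/E_*$.

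## Conclusions

The tilt produced by a deformed dispersion relation is an exact weighted integral over the tilts of pure power laws, and the weight is bounded. This makes it possible to test dimensional reduction without knowing where inflation sits relative to $E_*$. The barotropic scenario, which Ref. [3] excluded for $H\gg E_*$, is now excluded through the entire crossover. For slow roll, the effect on the tilt is limited by (26).

Three limitations should be kept in mind. First, the results concern the model (7) and do not refute CDT itself. Second, monotonicity has been proved for the fit (1), but it is an assumption for other reconstructions, since a measurement of $d_S$ with finite precision does not establish it. Third, (22) is optimal for the monotone class as a whole. The particular relation (2) may obey a tighter bound, and we do not claim that the sides $2g_{\rm IR}-g_{\rm UV}$ in Result 2 are optimal for $d_{\rm UV}>2$.

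Within these limits, dimensional reduction to the CDT values cannot account for the observed red tilt. The equation of state has to evolve while the perturbations are formed.
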